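\documentclass[onecolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large Tachyonic Field with Arbitrary Potential in Presence of an Interacting Fluid:\\ Sharp Limits on the Accelerating Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A tachyonic field which gives energy to a perfect fluid at the rate $3H\delta\rho_b$ admits exact accelerating solutions for specially constructed potentials. We ask what this mixture can do when the potential and the initial data are arbitrary. We prove that, for every potential, almost every solution which expands for ever obeys $\bar\Omega_b\le(1+\bar q)/(2+3\omega-\bar q)$. Here $\bar\Omega_b$ and $\bar q$ are the late-time means of the fluid fraction and of the deceleration parameter, and $\omega$ is the equation of state parameter of the fluid. The bound is sharp, and the solution is not assumed to approach a fixed point. For dust with $\bar q=-0.55$ it gives $\bar\Omega_b\le3/17$. We obtain the corresponding sharp bound for quintessence as well. We also find the exact critical slope of the tachyonic potential above which almost every solution ends in a finite time. These results decide which of the known power law solutions are attractors. When the energy goes to a generalized Chaplygin gas, every solution ends in a finite time.
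\end{abstract}

\maketitle

\section{\normalsize\bf{Introduction}}

Supernova observations show that the expansion of the Universe is accelerating [1], and many scalar field models have been built to explain this [2]. One of them is the tachyonic field of string theory [3], whose pressure lies between that of vacuum energy and that of dust. Its inverse square potential gives power law expansion [4]. The phase space of the field together with a fluid has been studied for this and other families of potentials [5], and late acceleration has been proved for a class of potentials with a positive lower bound [6].

An energy flow from dark energy to dark matter can keep the two densities comparable, and has therefore been proposed as a solution of the coincidence problem [7]. Herrera, Pav\'on and Zimdahl [8] found tachyonic solutions with a constant density ratio. Chakraborty and Debnath [9] took the transfer rate
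\begin{equation}
Q=3H\delta\rho_b , \label{Q}
\end{equation}
where $H$ is the Hubble parameter and $\rho_b$ the density of the fluid. They prescribed the scale factor $a=t^n$ and solved for the field and the potential, both for a barotropic fluid and for a generalized Chaplygin gas (GCG). This gives one solution for each constructed potential. The fixed points of coupled tachyons have been analysed for particular potentials and several couplings [10], and those of quintessence with the coupling (\ref{Q}) for the exponential potential [11]. Amendola et al.\ [12] found an obstruction to a matter era in a large class of scaling Lagrangians, with a different coupling. For a dark energy fluid, linear perturbations can grow rapidly when the ``doom factor'' $Q/[3H(\rho+p)]$ of the dark energy exceeds unity [13]. Late-time bounds on the expansion rate are known for sums of exponential potentials [14], and a potential-independent lower bound on the coupling needed for an apparent phantom crossing has been given recently [15]. To our knowledge, it has remained open whether some other potential, possibly with a non-convergent late-time motion, can make the coupling (\ref{Q}) maintain the observed densities.

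In this paper we leave the potential and the scale factor free. We prove that, apart from a set of initial data of measure zero, every solution which expands for ever satisfies
\begin{equation}
\bar\Omega_b\le\frac{1+\bar q}{2+3\omega-\bar q}, \label{main}
\end{equation}
and that the right side cannot be lowered for any accelerated rate of expansion (Theorem 1). Neither the potential nor the coupling constant appears in (\ref{main}). The method also applies to quintessence (Theorem 2). We then determine how steep the potential can be before almost all solutions come to an end (Theorem 3).

The proofs compare the growth of a phase space area with the area which is available to it. Liouville's theorem has been used in scalar field cosmology before, see for example [16]. The use of an expanding density to obtain statements about almost all solutions is familiar from Dulac's criterion and from the work of Rantzer [17]. Bounding a time average by adding a total derivative is the auxiliary function method, see [18].

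The plan is the following. Section II contains the field equations. Section III derives the bound for a barotropic fluid and applies it to the solutions of [9]. The critical slope is found in section IV. Section V treats the GCG, and section VI discusses the scope of the results.

\section{\normalsize\bf{Tachyonic Field and the Equations of Motion}}

We take a spatially flat, expanding FRW Universe and put $8\pi G=c=1$. The Lagrangian $-V(T)\sqrt{1+g^{\mu\nu}\partial_\mu T\partial_\nu T}$ gives
\begin{equation}
\rho_T=\frac{V(T)}{\sqrt{1-\dot T^2}},\qquad p_T=-V(T)\sqrt{1-\dot T^2}.
\end{equation}
By a \emph{potential} we mean any positive $C^2$ function on an open interval. The barotropic fluid has $\rho_b>0$ and $p_b=\omega\rho_b$, with $0\le\omega\le1$. The equations of the model are
\begin{equation}
3H^2=\rho_T+\rho_b,\qquad \dot\rho_T+3H\dot T^2\rho_T=-3H\delta\rho_b,\qquad \dot\rho_b+3H(1+\omega)\rho_b=3H\delta\rho_b . \label{eqs}
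\end{equation}
We use $s=3\ln(a/a_0)$ as time, write a prime for $d/ds$, and define
\begin{equation}
\gamma=1+\omega-\delta,\qquad k=\frac\gamma2,\qquad y=\dot T^2,\qquad r=\frac{\delta\rho_b}{\rho_T}.
\end{equation}
Then
\begin{equation}
\rho_b=\rho_0e^{-\gamma s},\qquad \rho_T'=-(y+r)\rho_T,\qquad r'=r(y+r-\gamma). \label{r}
\end{equation}
A solution is called \emph{eternal} if it exists for all $s\ge0$. Since $H$ decreases and $3H^2>\rho_b$, this is the same as existence for all future cosmic time. A statement holds for \emph{almost every} solution if the data $(T,\dot T,\rho_b)$ at $s=0$ for which it fails have Lebesgue measure zero.

Let $\delta>0$. The function $\rho_T-V(T)$ is non-negative. At an instant with $\dot T=0$ it vanishes, while its time derivative is $-3H\delta\rho_b<0$. So no solution can be continued through such an instant, and $\dot T$ keeps its sign. After a reflection $T\to-T$, if necessary, we have $\dot T>0$.

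Suppose also that $V$ is defined for all large $T$. If a solution ends at a finite $s$, the monotonic bounded functions $T$ and $\rho_T$ have limits there, with $\rho_T\ge V>0$. Strict inequality would allow a continuation. Hence $\dot T\to0$, and we say that the solution \emph{stalls}. Thus every solution either is eternal or stalls in a finite time.

For $\delta>0$ we have $\rho_T'<-\delta\rho_b$ and $\rho_T>0$. An eternal solution therefore requires $\gamma>0$, and integration from $s$ to $\infty$ gives $\rho_T>\delta\rho_b/\gamma$. So on every eternal solution
\begin{equation}
0<r<\gamma<2 . \label{range}
\end{equation}

Finally let $\Omega_b=\rho_b/3H^2$ and $q=-a\ddot a/\dot a^2$. For an eternal solution we define
\begin{equation}
\langle F\rangle_s=\frac1s\int_0^sF\,ds,\qquad \bar\Omega_b=\limsup_{s\to\infty}\langle\Omega_b\rangle_s,\qquad \bar q=\limsup_{s\to\infty}\langle q\rangle_s .
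\end{equation}
These agree with the limits of $\Omega_b$ and $q$ whenever the latter exist. From $1+q=-3(\ln H)'>0$ we get
\begin{equation}
\frac1s\ln\frac{\Omega_b(s)}{\Omega_b(0)}=\frac23\left(1+\langle q\rangle_s\right)-\gamma .
\end{equation}
As $\Omega_b\le1$, it follows that $-1\le\bar q\le\frac32\gamma-1$, and that for any sign of $\delta$
\begin{equation}
\text{either}\quad \Omega_b\to0\quad\text{or}\quad \bar q=\tfrac32\gamma-1 . \label{alt}
\end{equation}

\section{\normalsize\bf{Tachyonic Dark Energy with a Barotropic Fluid}}

\subsection{\normalsize\bf{Without Interaction}}

For $\delta=0$, and also for $\delta<0$, we have $\gamma\ge1$. By (\ref{alt}), every eternal solution with $\bar q<1/2$ then has $\Omega_b\to0$ and satisfies (\ref{main}) trivially. A fluid can remain significant in an accelerating Universe only if $\delta>0$ and $0<\gamma<2/3$. From now on $\delta>0$ and $\gamma>0$, unless stated otherwise.

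\subsection{\normalsize\bf{With Interaction: Growth of Phase Space Area}}

Fix $\rho_0$, so that $\rho_b$ is a known function of $s$, and introduce the momentum $P=\rho_T\dot T>0$. Then $\rho_T=\sqrt{V^2+P^2}$, and (\ref{eqs}) becomes the planar system
\begin{equation}
T'=\frac1{3H}\frac{\partial\rho_T}{\partial P},\qquad
P'=-\frac1{3H}\frac{\partial\rho_T}{\partial T}-P-\delta\rho_b\frac{\rho_T}{P}. \label{ham}
\end{equation}
The Hubble parameter depends on $T$ and $P$ only through $\rho_T$. Hence the two terms containing $1/3H$ contribute nothing to the divergence of this vector field, which equals
\[
-1-\delta\rho_b\left(\frac1{\rho_T}-\frac{\rho_T}{P^2}\right)=-1+\frac ry-r .
\]
The derivative of the potential has dropped out. By Liouville's formula, the flow from $0$ to $s$ multiplies the area element $dT\,dP$ by $e^{D(s)-ks}$, where
\begin{equation}
D(s)=\int_0^s\left(k-1+\frac ry-r\right)ds . \label{D}
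\end{equation}

Let ${\cal E}_L$ be the set of data $(T_0,P_0)$ with $|T_0|\le L$ whose solutions are eternal. It is a Borel set. Since $0<T'<1/\sqrt{3\rho_b}$, its image at time $s$ lies in the strip
\[
|T|\le L+\frac{e^{ks}}{k\sqrt{3\rho_0}} .
\]
On this image $r\le\min\{\gamma,\delta\rho_b/P\}$, by (\ref{range}) and $P<\rho_T$. Moreover
\[
\int_0^\infty\min\{\gamma,\delta\rho_b/P\}^2\,dP=2\gamma\delta\rho_0e^{-2ks}.
\]
The flow is one-to-one, so a change of variables gives, for all $s\ge0$,
\begin{equation}
\int_{{\cal E}_L}r(s)^2e^{D(s)}\,dT_0\,dP_0\le e^{ks}\cdot2\left(L+\frac{e^{ks}}{k\sqrt{3\rho_0}}\right)\cdot2\gamma\delta\rho_0e^{-2ks}\le C_L , \label{area}
\end{equation}
with $C_L$ independent of $s$.

Put $s=j=1,2,\dots$ in (\ref{area}), divide by $j^2$ and sum. The series $\sum_jj^{-2}r(j)^2e^{D(j)}$ has a finite integral, so it converges almost everywhere on ${\cal E}_L$. Its terms are then bounded. By (\ref{r}) and (\ref{D}) we have $(D+2\ln r)'\ge-1-2\gamma$, so the value of $D+2\ln r$ on $[j-1,j]$ exceeds its value at $j$ by at most $1+2\gamma$. Taking the union over integer $L$ and applying Fubini's theorem in $\rho_0$, we conclude that \emph{almost every eternal solution satisfies}
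\begin{equation}
D(s)+2\ln r(s)\le2\ln(1+s)+C\qquad\text{for all }s\ge0 . \label{key}
\end{equation}
Here and below $C$ denotes a constant which may depend on the solution.

\subsection{\normalsize\bf{With Interaction: The Matter Fraction}}

We now bound $D$ from below. Take $r_*\in(0,\gamma)$ and put $\eta=\gamma-r_*$. We use the inequalities $1/y\ge2/\eta-y/\eta^2$ and $r^2\ge2r_*r-r_*^2$, together with $ry=r'+\gamma r-r^2$ from (\ref{r}). They give
\begin{equation}
\frac ry\ge\frac{r^2+(2\eta-\gamma)r-r'}{\eta^2}\ge\frac{r_*}{\eta}+\frac{\gamma}{\eta^2}(r-r_*)-\frac{r'}{\eta^2}. \label{tangent}
\end{equation}
With the choice $r_*=\eta=k$ this becomes
\[
D'\ge\left(\frac2k-1\right)(r-k)-\frac{r'}{k^2}.
\]
Let $F(s)=\int_0^s(r-k)\,ds$. Integrating and using (\ref{range}), we get $(2/k-1)F\le D+2/k$.

Consider a solution which obeys (\ref{key}). At any time with $r(s)\ge k$ we have $D(s)\le2\ln(1+s)+C$, and therefore
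\begin{equation}
F(s)\le\frac{2k}{2-k}\ln(1+s)+C . \label{F}
\end{equation}
If $r(s)<k$, then $F$ has been decreasing since the last time at which $r=k$, or since $s=0$. So (\ref{F}) holds for all $s$, and $\limsup\langle r\rangle_s\le k$.

Now $\Omega_b=r/(\delta+r)$ is an increasing concave function of $r$. Jensen's inequality gives
\begin{equation}
\bar\Omega_b\le\frac{k}{\delta+k}=\frac{1+\omega-\delta}{1+\omega+\delta}=\frac{\gamma}{2(1+\omega)-\gamma}. \label{delta}
\end{equation}
By (\ref{alt}), either $\bar\Omega_b=0$, or $\gamma=\frac23(1+\bar q)$ and (\ref{delta}) is exactly (\ref{main}). In the first case (\ref{main}) holds because its right side is non-negative.

\subsection{\normalsize\bf{Attractors and Sharpness of the Bound}}

Define the slope of the potential by
\begin{equation}
\mu(T)=-\frac{1}{\sqrt3\,V^{3/2}}\frac{dV}{dT}.
\end{equation}
It is constant for $V=\lambda/T^2$, $T>0$, with $\mu^2=4/3\lambda$. Differentiating $1-y=V^2/\rho_T^2$ we obtain
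\begin{equation}
y'=2(1-y)(\beta-y-r),\qquad r'=r(y+r-\gamma),\qquad \beta=-(\ln V)'=\mu\,y^{1/2}(1-y)^{1/4}\sqrt{\frac{\delta}{\delta+r}} . \label{plane}
\end{equation}
Let $0<\gamma\le2/3$. For constant $\mu>0$ the fixed points with $0<y<1$ and $r\ge0$ are of two kinds.

The \emph{scaling points} have
\begin{equation}
0<y<\gamma,\qquad r=\gamma-y,\qquad \mu^2=\frac{\gamma^2(\delta+\gamma-y)}{\delta\,y\sqrt{1-y}}, \label{scal}
\end{equation}
and $q=\frac32\gamma-1$. The Jacobian matrix of (\ref{plane}) at such a point is
\begin{equation}
\begin{pmatrix}\dfrac{\gamma(2-3y)}{2y}-2(1-y)&\ \ -2(1-y)\left(1+\dfrac{\gamma}{2(\delta+r)}\right)\\[3mm] r&r\end{pmatrix}. \label{jac}
\end{equation}
Its trace and determinant are
\[
\frac{(2-y)(k-y)}{y}\qquad\text{and}\qquad \gamma r\left[\frac{2-3y}{2y}+\frac{1-y}{\delta+r}\right]>0 .
\]
So the point is a sink for $r<k$ and a source for $r>k$.

The \emph{tachyon dominated point} has $r=0$ and $\mu^2=y/\sqrt{1-y}$. Its eigenvalues are $y/2-1$ and $y-\gamma$, so it is a sink for $y<\gamma$. This is true without the restriction $\gamma\le2/3$.

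A sink keeps its attracting property when the slope only converges, $\mu(T)\to\mu_\infty$ as $T\to\infty$. Indeed, near a hyperbolic sink of the limiting system there is a positive definite quadratic form ${\cal V}$, centred at the sink, with
\[
{\cal V}'\le-C_1{\cal V}+C_2(\mu-\mu_\infty)^2,\qquad C_1>0 .
\]
Since $T$ increases, a small sublevel set of ${\cal V}$ is forward invariant once $T$ is large. The data with large $T$, with $r>0$ and with $(y,r)$ in the interior of this set form a non-empty open set. On their solutions $y$ stays away from zero. Hence they are eternal, $T\to\infty$, and ${\cal V}\to0$.

Now let $q_*\in(-1,0)$ and $0<\Omega_*<(1+q_*)/(2+3\omega-q_*)$ be given. Choose $\gamma=\frac23(1+q_*)$, $\delta=1+\omega-\gamma$ and $r=\delta\Omega_*/(1-\Omega_*)$. Then $r<k$, and (\ref{scal}) determines an inverse square potential for which this state is a sink. We have proved the following.

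\medskip
\noindent{\bf Theorem 1.} \emph{Let $0\le\omega\le1$ and $\delta>0$. For every potential, almost every eternal solution of (\ref{eqs}) satisfies (\ref{main}) and (\ref{delta}). Conversely, let $-1<q_*<0$ and $0<\Omega_*<(1+q_*)/(2+3\omega-q_*)$. Then there are a coupling and an inverse square potential for which a non-empty open set of solutions has $q\to q_*$ and $\Omega_b\to\Omega_*$.}
\medskip

The first part remains true if any smooth, non-negative, non-increasing function of $a$ is added to the right side of the Friedmann equation. Its proof used only that $H$ is a function of $\rho_T$ and $s$, that $H$ decreases along solutions, and that $3H^2\ge\rho_T+\rho_b$, which gives $\Omega_b\le r/(\delta+r)$. Separately conserved baryons and radiation, a positive cosmological constant and negative spatial curvature are thus allowed.

\subsection{\normalsize\bf{The Power Law Solutions}}

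For $a=t^n$ with $n>1$, the construction of [9] gives
\begin{equation}
\rho_b=\rho_0t^{-3n\gamma},\qquad \rho_T=\frac{3n^2}{t^2}-\rho_b,\qquad \dot T^2=\frac{2n/t^2-(1+\omega)\rho_b}{\rho_T},\qquad V=\rho_T\sqrt{1-\dot T^2}.
\end{equation}
There are three cases.

(i) If $3n\gamma<2$, then $\rho_T$ becomes negative, and there is no solution at late times.

(ii) If $3n\gamma>2$, then $y\to y_*=2/3n<\gamma$, $y'\to0$, $r\to0$ and $T\to\infty$. By (\ref{plane}) the constructed potential has $\mu\to y_*^{1/2}(1-y_*)^{-1/4}$. The tachyon dominated point is a sink, so an open set of solutions has $q\to1/n-1$ and $\Omega_b\to0$. This includes $\delta=0$, where the same argument applies with $\rho_b/\rho_T$ in place of $r$.

(iii) If $3n\gamma=2$, then $\Omega_b=\rho_0/3n^2$ is constant and, after a shift of $T$, the potential is an inverse square. The solution exists for $\Omega_b<2/[3n(1+\omega)]$. It is an attractor for $\Omega_b<1/[3n(1+\omega)-1]$, and a repeller for
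\begin{equation}
\frac1{3n(1+\omega)-1}<\Omega_b<\frac2{3n(1+\omega)} . \label{window}
\end{equation}
By Theorem 1, no other potential and no other value of $\delta$ can make a state in the range (\ref{window}) attract a set of positive measure. For dust and $n=2$ this range is $1/5<\Omega_b<1/3$.

\subsection{\normalsize\bf{Canonical Scalar Field}}

Let the tachyon be replaced by a field with $\rho_\phi=\frac12\dot\phi^2+V(\phi)$, where $V\ge0$ is any $C^2$ function. Put $P=\dot\phi$, $y=P^2/\rho_\phi$ and $r=\delta\rho_b/\rho_\phi$. As before we may take $P>0$, and (\ref{r}), (\ref{range}) and (\ref{alt}) are unchanged. The last term of (\ref{ham}) becomes $-\delta\rho_b/P$, so that now $D'=k-1+r/y$.

We have $0<\phi'\le\sqrt{2/3}$ and $r\le\min\{\gamma,2\delta\rho_b/P^2\}$. The square of this minimum has $P$-integral proportional to $\sqrt{\rho_b}\propto e^{-ks}$. Hence (\ref{area}) holds with $C_L(1+s)$ on the right. Summing with the weights $j^{-3}$ we get (\ref{key}) with $3\ln(1+s)$ in place of $2\ln(1+s)$.

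In (\ref{tangent}) we choose $r_*=\gamma(1-k)/(2-k)$, for which $r_*/\eta=1-k$. Then $D'\ge[\gamma(r-r_*)-r']/\eta^2$. The argument of section III C gives $\limsup\langle r\rangle_s\le r_*$ and $\bar\Omega_b\le r_*/(\delta+r_*)$. By (\ref{alt}), either $\bar\Omega_b=0$ or we may substitute $k=(1+\bar q)/3$.

For $V\propto e^{-\lambda\phi}$ the first equation of (\ref{plane}) is replaced by
\[
y'=(2-y)\left(\lambda\sqrt{\frac{\delta y}{3(\delta+r)}}-y-r\right).
\]
Each point with $0<y<\gamma$ and $r=\gamma-y$ is a fixed point for one value of $\lambda>0$. The Jacobian there has determinant $kr(2-y)[1/y+1/(\delta+r)]>0$ and trace $\gamma/y+k-2$. The trace is negative exactly when $r<r_*$. This gives:

\medskip
\noindent{\bf Theorem 2.} \emph{Let $0\le\omega\le1$ and $\delta>0$. For a canonical field with any $C^2$ potential $V\ge0$, almost every eternal solution satisfies}
\begin{equation}
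\bar\Omega_b\le\frac{2(1+\bar q)(2-\bar q)}{3\left[(1+\omega)(5-\bar q)-2(1+\bar q)\right]} . \label{quint}
\end{equation}
\emph{Every accelerating state with $\bar q>-1$ and $\bar\Omega_b>0$ which obeys the strict inequality is an attractor for a suitable coupling and a suitable exponential potential.}

\section{\normalsize\bf{Critical Slope of the Tachyonic Potential}}

In this section $0<\gamma\le2/3$, a range which contains all couplings that allow acceleration with a lasting fluid. The potential is defined for all large $T$. The value of $\mu$ in (\ref{scal}) decreases as $y$ increases, because $y\sqrt{1-y}$ increases for $y\le2/3$. At $y=k$ it equals $\mu_c$, where
\begin{equation}
\mu_c^2=\frac{\gamma(2\delta+\gamma)}{\delta\sqrt{1-\gamma/2}} . \label{muc}
\end{equation}
The instability of a fixed point for $\mu>\mu_c$ would not by itself exclude stable oscillations, or stabilization by a varying slope. We shall exclude both.

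\subsection{\normalsize\bf{An Auxiliary Inequality}}

Introduce the constants
\begin{equation}
\kappa=\frac k{\delta+k},\qquad b=\frac{2+k+2\kappa}{2-\frac{k}{1-k}+2\kappa},\qquad f=\frac bk,\qquad Y_1=2+\frac{1-k}{b},\qquad y_1=kY_1 .
\end{equation}
Since $k\le1/3$ and $\omega\le1$, we have $k/(2-k)\le\kappa<1$, $b>1$, $f>3$, $2<Y_1<3$ and $y_1<1$. For $0<y<1$ define
\begin{equation}
u=\left(\frac yk\right)^{1/2}\left(\frac{1-y}{1-k}\right)^{1/4},\qquad h=\frac{1/y-1+f}{1+\kappa u},\qquad \psi=f(y-y_1)+h\left[(2+\kappa)ku-y\right].
\end{equation}
We show that $\psi\ge0$ on $(0,y_1]$.

Put $Y=y/k$ and $g(Y)=Y/u=Y^{1/2}[(1-k)/(1-kY)]^{1/4}$. The function $E=g\,(1+\kappa u)\psi$ has the same sign as $\psi$, and expansion gives
\begin{equation}
E(Y)=\kappa bY(Y-Y_1)+(2+\kappa)\left[1+(b-k)Y\right]-(2+2b-k-kY)\,g(Y).
\end{equation}
Denote $Y$-derivatives by subscripts. From $g(1)=1$ and $g_Y(1)=\frac12+\frac{k}{4(1-k)}$ we find
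\[
E(1)=0,\qquad E_Y(1)=b\left(1+\kappa-\frac k{2(1-k)}\right)-\left(1+\kappa+\frac k2\right)=0 .
\]

Next let $\xi=1/Y$ and $\zeta=k/(1-kY)>k$. Then
\[
\frac{g_{YY}}g=-\frac{\xi^2}4+\frac{\xi\zeta}4+\frac{5\zeta^2}{16},\qquad
\frac{g_{YYY}}g=\frac3{64}\left(8\xi^3-4\xi^2\zeta+10\xi\zeta^2+15\zeta^3\right).
\]
As $8\xi^2-4\xi\zeta+2\zeta^2>0$ and $2+2b-k-kY>2$, we get
\[
(2+2b-k-kY)\frac{g_{YYY}}g>\frac3{64}\left(16\xi\zeta^2+30\zeta^3\right),\qquad 3k\frac{g_{YY}}g<\frac3{64}\left(16\xi\zeta^2+20\zeta^3\right).
\]
Hence $E_{YYY}=3kg_{YY}-(2+2b-k-kY)g_{YYY}<0$ on $(0,1/k)$. Therefore
\[
\frac{E(Y)}{(Y-1)^2}=\int_0^1(1-\tau)E_{YY}\big(1+\tau(Y-1)\big)\,d\tau
\]
is decreasing, and it is enough to prove $\psi(y_1)\ge0$. By the definition of $\psi$, this is the inequality
\begin{equation}
g(Y_1)\le2+\kappa . \label{end}
\end{equation}

To verify (\ref{end}), write $Y_1=3-\theta$, where $\theta=2k(2+\kappa)/(2+k+2\kappa)\in(0,1)$. At fixed $k$,
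\[
0<\frac{dY_1}{d\kappa}=\frac{\theta(2-k)}{(2+k+2\kappa)(2+\kappa)}<\frac\theta{2+\kappa}.
\]
Also $1-kY_1=1-3k+k\theta\ge k\theta$, so that $g_Y/g\le\frac14+\frac1{4\theta}$ at $Y_1$. Thus $d\ln g(Y_1)/d\kappa<1/(2+\kappa)$, and $g(Y_1)/(2+\kappa)$ decreases with $\kappa$. We need only consider the smallest value $\kappa=z:=k/(2-k)$, with $0<z\le1/5$. There
\[
Y_1=\frac{3+5z+z^2}{1+3z+z^2},\qquad g(Y_1)^4=1+\frac{4(1+z)(2+3z)}{W},\qquad W=1+z-11z^2-21z^3-9z^4-z^5 .
\]
Since $(2+z)^4-1=(1+z)(3+z)(5+4z+z^2)\ge(1+z)(15+17z)$, inequality (\ref{end}) follows from
\[
(15+17z)W-(8+12z)=7+20z-148z^2-502z^3-492z^4-168z^5-17z^6>0 .
\]
This polynomial is concave for $z\ge0$. It equals $7$ at $z=0$, and at $z=1/5$ it equals $18.4\times0.57728-10.4>0$. So it is positive on $[0,1/5]$, and $\psi\ge0$ on $(0,y_1]$.

\subsection{\normalsize\bf{Steep Potentials}}

Suppose that $\mu(T)\ge(1+\nu)\mu_c$ for $T\ge T_1$, where $\nu>0$. Nothing else is assumed about the slope. Consider an eternal solution which reaches $T_1$. From then on $\beta\ge(1+\nu)\beta_c$, where
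\[
\beta_c=2ku\sqrt{\frac{\delta+k}{\delta+r}} .
\]
The tangent line to this convex function of $r$ at $r=k$ gives $\beta_c\ge u[(2+\kappa)k-\kappa r]$, and $r<2k$ gives $\beta_c\ge ku$. Hence
\begin{equation}
\beta-y-r\ge(2+\kappa)ku-y-(1+\kappa u)r+\nu ku . \label{beta}
\end{equation}
From (\ref{r}) and (\ref{D}),
\begin{equation}
\Psi_0:=(D+f\ln r)'=f(y-y_1)+r\left(\frac1y-1+f\right). \label{psi0}
\end{equation}
When $h$ times (\ref{beta}) is added to (\ref{psi0}), the terms in $r$ cancel:
\begin{equation}
\Psi_1:=\Psi_0+h(\beta-y-r)\ge\psi(y)+\nu k\,h(y)u(y).
\end{equation}
The function $hu$ is positive and continuous, and it tends to infinity as $y\to0$. Since $\psi\ge0$ on $(0,y_1]$, there is by continuity a number $y_2\in(y_1,1)$ such that $\Psi_1$ has a positive lower bound for $y\le y_2$.

Let $y_3=(y_1+y_2)/2$. For $y\ge y_3$ we have $\Psi_0\ge f(y_3-y_1)>0$. Take a continuous function $\chi(y)$ with values in $[0,1]$, equal to $1$ for $y\le y_3$ and to $0$ for $y\ge y_2$, and put
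\[
G(y)=-\int_y^{1}\frac{\chi(v)h(v)}{2(1-v)}\,dv\le0 .
\]
By (\ref{plane}), $G'=\chi h(\beta-y-r)$ along the solution. Consequently
\begin{equation}
(D+f\ln r+G)'=\chi\Psi_1+(1-\chi)\Psi_0\ge m
\end{equation}
for a constant $m>0$. As $r<1$, $f>2$ and $G\le0$, integration yields
\[
D+2\ln r\ge D+f\ln r+G\ge ms-C .
\]
This contradicts (\ref{key}). So the eternal solutions which reach $T_1$ form a set of measure zero.

\subsection{\normalsize\bf{Shallow Potentials}}

Suppose now that $\mu(T)\to\mu_\infty$ with $0<\mu_\infty<\mu_c$, and put $\mu_0^2=\gamma/\sqrt{1-\gamma}$. This is the limit of (\ref{scal}) as $y\to\gamma$. If $\mu_0<\mu_\infty<\mu_c$, there is a scaling sink. If $\mu_\infty<\mu_0$, the tachyon dominated point is a sink. In both cases section III D provides an open set of eternal solutions with $T\to\infty$.

If $\mu_\infty=\mu_0$, the fixed point $(y,r)=(\gamma,0)$ is not hyperbolic. Put
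\[
x=y-\gamma+Ar,\qquad A=\frac{2(1-\gamma)}{1-k}\left(1+\frac\gamma{2\delta}\right)>1 .
\]
The first row of (\ref{jac}), evaluated at $(\gamma,0)$, shows that
\[
x'=-(1-k)x+O\left(x^2+r^2+|\mu-\mu_\infty|\right),\qquad r'=r\left[x-(A-1)r\right].
\]
For small $r_1$ the rectangle $|x|\le\frac12(A-1)r_1$, $0<r\le r_1$ is therefore forward invariant once $T$ is large. On it $y$ stays away from zero, and we again have an open set of eternal solutions with $T\to\infty$. Together with section IV B this proves:

\medskip
\noindent{\bf Theorem 3.} \emph{Let $0\le\omega\le1$ and $0<1+\omega-\delta\le2/3$, and let $\mu_c$ be given by (\ref{muc}).}

\emph{(a) If $\inf_{T\ge T_1}\mu(T)>\mu_c$, then almost every solution which reaches $T\ge T_1$ with $\dot T>0$ stalls in a finite time.}

\emph{(b) If $\mu(T)\to\mu_\infty\in(0,\mu_c)$, then a non-empty open set of solutions is eternal and has $T\to\infty$.}
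\medskip

Part (a) applies to the tails of $e^{-T/T_0}$, $1/\cosh(T/T_0)$, $e^{-T^2/T_0^2}$ and $T^{-p}$ with $p>2$, since $\mu\to\infty$ for each of them. It also applies to the inverse square potentials constructed in the range (\ref{window}). For these the exact power law solution is eternal, but almost every solution with $\dot T>0$ stalls.

\section{\normalsize\bf{Tachyonic Field with Generalized Chaplygin Gas}}

The GCG has $p_{ch}=-B/\rho_{ch}^\alpha$, with $B>0$ and $0\le\alpha\le1$ [19]. With the coupling $3H\epsilon\rho_{ch}$ of [9], the equations are $3H^2=\rho_T+\rho_{ch}$ and
\begin{equation}
\rho_{ch}'=-(1-\epsilon)\rho_{ch}+B\rho_{ch}^{-\alpha},\qquad \rho_T'=-\dot T^2\rho_T-\epsilon\rho_{ch}.
\end{equation}
For $\epsilon\ge0$ we have $\rho_{ch}'>0$ whenever $\rho_{ch}<B^{1/(1+\alpha)}$. Hence
\begin{equation}
\rho_{ch}\ge\rho_m:=\min\{\rho_{ch}(0),B^{1/(1+\alpha)}\}>0\qquad(s\ge0).
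\end{equation}

\subsection{\normalsize\bf{Without Interaction}}

The Friedmann equation gives $3H^2>\rho_m$. Whatever the potential, the law $a=t^n$ can hold only for $t<n\sqrt{3/\rho_m}$. The GCG solutions of [9] are therefore confined to a bounded interval of time, and do not describe the late Universe.

\subsection{\normalsize\bf{With Interaction}}

For $\epsilon>0$ the same restriction holds, and in addition $\rho_T'\le-\epsilon\rho_m$. Since $\rho_T$ is positive, every solution for every potential ends after at most $\rho_T(0)/(3\epsilon\rho_m)$ e-folds. As $H$ is bounded below, this takes a finite cosmic time.

\section{\normalsize\bf{Discussion}}

We have studied a tachyonic field coupled to a perfect fluid without fixing its potential or the expansion law. The fluid fraction which the coupling $3H\delta\rho_b$ can maintain, for a set of initial data of positive measure, is limited by the mean deceleration parameter alone. For dust the limit is $(1+\bar q)/(2-\bar q)$. If the value $q=-0.55$ of the concordance model is to persist, this allows $\bar\Omega_b\le3/17\approx0.176$. For quintessence, (\ref{quint}) allows $\bar\Omega_b<0.165$. Both are well below the present matter fraction of about $0.3$, which for the tachyon would need $\bar q\ge-4/13$. No choice of potential or coupling constant turns the observed state into a late-time attractor, or into the mean of an attracting oscillation.

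On a scaling solution the doom factor of [13] equals $r/y$, and the tachyonic bound $r\le k$ says that it does not exceed unity. The threshold found there for linear perturbations of a fluid thus reappears as an exact nonlinear limit on the homogeneous tachyon. The exceptional set in Theorem 1 cannot be removed, since it contains the exact solutions in the range (\ref{window}).

The results concern homogeneous solutions and a constant $\delta$. They do not exclude a present state which is transient, and they do not cover couplings proportional to $H\rho_T$ or to $\rho_b\dot T$. The curvature stays finite when a solution stalls. What fails is the interaction (\ref{Q}), which continues to draw energy from a field that has no kinetic energy left. We have not decided the borderline cases, namely whether equality in (\ref{main}) can hold with $\bar\Omega_b>0$ on a set of positive measure, and what happens when $\mu(T)\to\mu_c$.\\

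{\bf References:}\\
\\
$[1]$ A. G. Riess et al., {\it Astron. J.} {\bf 116} 1009 (1998); S. Perlmutter et al., {\it Astrophys. J.} {\bf 517} 565 (1999).\\
$[2]$ E. J. Copeland, M. Sami and S. Tsujikawa, {\it Int. J. Mod. Phys. D} {\bf 15} 1753 (2006); S. Bahamonde et al., arXiv:1712.03107.\\
$[3]$ A. Sen, {\it JHEP} {\bf 04} 048 (2002); {\it JHEP} {\bf 07} 065 (2002).\\
$[4]$ T. Padmanabhan, {\it Phys. Rev. D} {\bf 66} 021301 (2002); A. Feinstein, {\it Phys. Rev. D} {\bf 66} 063511 (2002).\\
$[5]$ J. M. Aguirregabiria and R. Lazkoz, hep-th/0402190; E. J. Copeland, M. R. Garousi, M. Sami and S. Tsujikawa, {\it Phys. Rev. D} {\bf 71} 043003 (2005); I. Quiros et al., arXiv:0906.2617.\\
$[6]$ A. D. Rendall, {\it Class. Quantum Grav.} {\bf 23} 1557 (2006), gr-qc/0511158.\\
$[7]$ W. Zimdahl, D. Pav\'on and L. P. Chimento, {\it Phys. Lett. B} {\bf 521} 133 (2001); B. Wang, E. Abdalla, F. Atrio-Barandela and D. Pav\'on, arXiv:1603.08299.\\
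$[8]$ R. Herrera, D. Pav\'on and W. Zimdahl, {\it Gen. Rel. Grav.} {\bf 36} 2161 (2004).\\
$[9]$ W. Chakraborty and U. Debnath, arXiv:0804.4801.\\
$[10]$ B. Gumjudpai, T. Naskar, M. Sami and S. Tsujikawa, hep-th/0502191; R. C. G. Landim, arXiv:1505.03243; M. Shahalam et al., arXiv:1702.04720.\\
$[11]$ A. P. Billyard and A. A. Coley, {\it Phys. Rev. D} {\bf 61} 083503 (2000); C. G. B\"ohmer, G. Caldera-Cabral, R. Lazkoz and R. Maartens, {\it Phys. Rev. D} {\bf 78} 023505 (2008).\\
$[12]$ L. Amendola, M. Quartin, S. Tsujikawa and I. Waga, {\it Phys. Rev. D} {\bf 74} 023525 (2006).\\
$[13]$ M. B. Gavela, D. Hern\'andez, L. Lopez Honorez, O. Mena and S. Rigolin, arXiv:0901.1611; see also J. Valiviita, E. Majerotto and R. Maartens, {\it JCAP} {\bf 07} 020 (2008).\\
$[14]$ G. Shiu, F. Tonioni and H. V. Tran, arXiv:2303.03418; arXiv:2306.07327.\\
$[15]$ D. Sapone and E. Arratia, arXiv:2611.12792.\\
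$[16]$ G. N. Remmen and S. M. Carroll, {\it Phys. Rev. D} {\bf 88} 083518 (2013).\\
$[17]$ A. Rantzer, {\it Syst. Control Lett.} {\bf 42} 161 (2001).\\
$[18]$ I. Tobasco, D. Goluskin and C. R. Doering, {\it Phys. Lett. A} {\bf 382} 382 (2018).\\
$[19]$ M. C. Bento, O. Bertolami and A. A. Sen, {\it Phys. Rev. D} {\bf 66} 043507 (2002).

\end{document}
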